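\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wM}{\widetilde M}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title{Tight, not fillable contact three--manifolds via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed, oriented, irreducible three--manifold whose
fundamental group is not virtually solvable has finite covers carrying
arbitrarily many pairwise non--isomorphic tight, not fillable contact
structures. For a hyperbolic manifold their number grows at least
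exponentially with the degree along a sequence of covers. We also prove
two conjectures of Lisca and Stipsicz about their Seifert fibered
examples, and we find for each $n$ a Seifert fibered manifold with
exactly $n$ tight, not fillable contact structures up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

A fillable contact structure on a closed three--manifold is tight, and
Etnyre and Honda~\cite{EH} discovered that the converse fails. Lisca and
Stipsicz~\cite{LS} showed that it can fail many times on one manifold:
they produced Seifert fibered manifolds with arbitrarily many
non--isomorphic tight, not fillable contact structures. They later found
rational homology spheres with this property~\cite{LS2}, and
Ghiggini~\cite{Gh2} found Seifert fibered manifolds with infinitely many
such structures. Infinite families come from Giroux torsion along a
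separating torus, which excludes a filling~\cite{GH,NW}. Without
incompressible tori this mechanism is not available. There are hyperbolic
examples~\cite{BE,CET,MT} and further small Seifert fibered
ones~\cite{CM}, but they live on manifolds built for the purpose by Dehn
surgery. Our main result says that, up to finite covers, the manifold can
be prescribed.

Contact structures will be positive and cooriented. We call $(Y,\xi)$
\emph{fillable} if it is weakly fillable, that is, if $Y$ is the oriented
boundary of a compact symplectic manifold $(W,\omega)$ with
$\omega|_\xi>0$. For a closed, connected, oriented $3$--manifold $M$, let
$\nu(M)$ be the number of isomorphism classes of tight, not fillable
contact structures on $M$. Our statements hold whether or not
isomorphisms are required to preserve coorientations.

\begin{thm}\label{t:main}
Let $M$ be any closed, oriented, irreducible $3$--manifold whose
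fundamental group is not virtually solvable. For every $n\in\N$ there is
a finite cover $M_n$ of $M$ with $\nu(M_n)\geq n$. If $M$ is hyperbolic,
there are a constant $c>1$ and finite covers $\wM\to M$ of arbitrarily
large degree $d$ with $\nu(\wM)\geq c^d$.
\end{thm}

Taking $M$ Seifert fibered gives back~\cite[Theorem~1.1]{LS}. For Seifert
fibered and graph manifolds the statement follows quickly from known
results on Giroux torsion. The new case is that of a manifold with a
hyperbolic piece in its torus decomposition, in particular of a
hyperbolic manifold. We explain in Section~\ref{s:remarks} why both the
hypothesis on $\pi_1(M)$ and the passage to a cover are needed. The proof
uses two operations, which we now recall.

\subsection*{Liouville sums and contact cuts}
A compact, oriented surface $R\subset(Y,\xi)$ is \emph{Liouville} if some
contact form restricts on $R$ to a form $\beta$ with $d\beta>0$ and
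$\beta|_{\del R}>0$. The ribbon of a Legendrian graph is an example. Such
a surface has a neighborhood $R\times[-\ep,\ep]$ on which
$\xi=\ker(dt+\beta)$. After rounding corners, the boundary of this
neighborhood is convex and divided by $\del R\times\{0\}$. The Liouville
forms on $R$ form a convex set. So, by Moser's argument and shrinking
along the Liouville flow, we can prescribe $\beta$ at the cost of an
isotopy of $R$. Given Liouville copies of $R$ in two contact manifolds,
Avdek's \emph{Liouville sum}~\cite{Av} is formed by removing the two
neighborhoods and gluing the boundaries by $(x,t)\mapsto(x,-t)$.

We call a solid torus $V\subset(Y,\xi)$ \emph{round} if it has
coordinates $(z,r,\theta)\in S^1\times D^2$, with $z,\theta\in\R/\Z$, in
which
\[
\xi=\ker(\cos\vp\,dz+\sin\vp\,d\theta),\qquad
\vp=\vp_1r^2,\quad 0<\vp_1<\pi .
\]
Suppose that $0<\vp_0<\vp_1$ and that the characteristic foliation of the
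torus $\{\vp=\vp_0\}$ consists of circles. Delete $\{\vp<\vp_0\}$ and
collapse each of these circles to a point. The result is a closed contact
manifold, the \emph{cut} of $(Y,\xi)$ along the torus~\cite{Le}, in which
the torus has become a knot, the \emph{core}. This operation is also
known as admissible transverse surgery.

\subsection*{Statement of results}
Our first result moves a piece of any closed tight manifold into a finite
cover of $M$.

\begin{thm}\label{t:tight}
Let $Q$ be a handlebody in a closed, tight contact $3$--manifold
$(Y,\eta)$. Let $M$ be a closed, oriented, irreducible $3$--manifold with
a hyperbolic piece. For every $n\in\N$, some finite cover of $M$ carries
$n$ pairwise non--isomorphic tight contact structures, each containing a
copy of $(Q,\eta|_Q)$. If $M$ is hyperbolic, there are $c>1$ and covers
of arbitrarily large degree $d$ carrying at least $c^d$ such structures.
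\end{thm}

The second result provides a piece whose presence excludes a filling.

\begin{thm}\label{t:nonfill}
There are a closed, tight contact $3$--manifold $(Y,\eta)$ and a genus
two handlebody $Q\subset Y$ such that no closed contact $3$--manifold
containing $(Q,\eta|_Q)$ is fillable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $M$ has a hyperbolic piece, apply Theorem~\ref{t:tight} to the
handlebody of Theorem~\ref{t:nonfill}.

Otherwise, by geometrization and the assumption on $\pi_1(M)$, some piece
of $M$ is Seifert fibered over a hyperbolic orbifold. Every finite cover
of a piece embeds in a finite cover of $M$ (\cite{WZ}; see
also~\cite{AFW}). Hence some finite cover $\wM$ contains a
$\pi_1$--injective product $\Sigma\times S^1$, with $\Sigma$ of genus at
least two. A curve cutting a one--holed torus off $\Sigma$ gives a
separating incompressible torus $T\subset\wM$. This torus is
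\emph{normal}, meaning that it cannot be isotoped off some other
incompressible torus. Colin~\cite{Co2,Co3} proved that a closed,
oriented, irreducible manifold has universally tight structures with
arbitrarily large Giroux torsion along any given incompressible torus,
and that the torsion of a universally tight structure is bounded on the
set of normal tori. So the tight structures with positive torsion along
$T$ fall into infinitely many isomorphism classes. Since $T$ separates,
none of them is fillable~\cite{GH,NW}, and $\nu(\wM)=\infty$.
\end{proof}

The method behind Theorem~\ref{t:nonfill} also applies to the examples
of~\cite{LS}. Let $Y_{g,e}$ be the circle bundle with Euler number $e$
over a surface of genus $g\geq1$. Gompf's Stein structure on the disk
bundle induces a contact structure on $Y_{g,2g-2}$ which has disjoint
Legendrian fibers $K_1,\dots,K_k$ of twisting number $-1$. The structures
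of~\cite[Figure~1]{LS} are the results of contact $r_i$--surgery along
the $K_i$, where
\[
\tfrac12\leq r_1<1,\qquad r_2,\dots,r_k<0 .
\]
They depend on the choice of a tight structure on each of the $k$ new
solid tori, which is recorded in~\cite{LS} as a choice of stabilizations
(see~\cite{DG2}). All of them are tight by~\cite[Theorem~1.2]{LS}.
Conjectures~1 and~2 of~\cite{LS} predict that they are pairwise
non--isotopic and not fillable, and both are checked there for certain
families with $k=1$. We prove the two conjectures in general.

\begin{thm}\label{t:conj}
Fix $g,k\geq1$ and rational numbers $0<r_1<1$ and $r_2,\dots,r_k<0$. No
contact structure obtained by contact $r_i$--surgery along the $K_i$ is
fillable. Different choices of the tight structures on the solid tori
give different ${\rm Spin}^c$ structures, hence non--homotopic contact
structures.
\end{thm}

Finally, on the manifolds used to prove~\cite[Theorem~1.1]{LS} we replace
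the lower bound with an exact count. Let $M(1,2;(\alpha,1))$ be the
result of $(-\alpha)$--surgery along a fiber of $Y_{1,2}$.

\begin{thm}\label{t:exact}
For $\alpha\geq2$ we have
$\nu(M(1,2;(\alpha,1)))=\lfloor\alpha/2\rfloor+1$. Every natural number
equals $\nu(M)$ for some Seifert fibered $3$--manifold $M$.
\end{thm}

We prove Theorem~\ref{t:tight} in Section~\ref{s:tight} and
Theorem~\ref{t:nonfill} in Section~\ref{s:nonfill}. The Seifert fibered
examples are treated in Section~\ref{s:seifert}.

\section{Proof of Theorem~\ref{t:tight}}\label{s:tight}

We shall write a finite cover of $M$ as a Liouville sum of $Y$ and a
manifold with a taut foliation. Tightness will then come from the
following lemma. A similar link between sutured manifolds and Legendrian
surgery on closed manifolds is used by Baldwin and Sivek~\cite{BS}.

\begin{lem}\label{l:sum}
A Liouville sum of two closed, tight contact $3$--manifolds is tight.
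\end{lem}

\begin{proof}
We may take the Liouville form on $R$ to be Weinstein. By~\cite{Av} there
is then a Weinstein cobordism from the disjoint union to the sum. Thus
the sum is obtained by contact surgeries of index one and by Legendrian
surgeries. The former preserve tightness by Colin~\cite{Co1}, and on
closed manifolds the latter do by Wand~\cite{Wa}.
\end{proof}

\subsection*{A sutured handlebody}
Choose a Heegaard splitting of $Y$ with $Q$ in the interior of one
handlebody, and let $G$ be a Legendrian spine of the other. Add to $G$ a
small unknotted Legendrian loop $\ell$. The exterior of $G$ is still a
handlebody containing $Q$, and the meridian $\mu$ of $\ell$ is the core
of one of its solid torus summands.

Fix $m\geq1$. For $0\leq j\leq m$, let $G_j$ be obtained from $G$ by
stabilizing $\ell$ positively $j$ times and negatively $m-j$ times. The
ribbons $R_j$ of the $G_j$ are smoothly isotopic copies of one connected
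surface $R$, and they have contactomorphic neighborhoods. We use the
isotopies to identify their exteriors with one sutured handlebody
$(H,\gamma)$. Setting $I=[-1,1]$, we have
\[
\del H=R_+\cup(\gamma\times I)\cup R_-,
\]
where $R_\pm$ are copies of $R$ and $\gamma=\del R$.

By restriction of $\eta$ we get tight structures $\zeta_0,\dots,\zeta_m$
on $H$ which contain $(Q,\eta|_Q)$ and agree near $\del H$. A
trivialization of the contact planes over the neighborhood of $R$ defines
relative Euler classes $e(\zeta_j)\in H^2(H,\del H)$. In passing from
$G_0$ to $G_j$ the rotation number of $\ell$ changes by $2j$, and the
rest of the graph is unchanged. Hence, for a suitable orientation of
$\mu$,
\begin{equation}\label{e:euler}
e(\zeta_j)-e(\zeta_0)=2j\PD[\mu].
\end{equation}

Given a compact, connected, oriented surface $F$ with $\del F=-\del R$,
put
\[
X_F=H\cup_{\gamma\times I}(F\times I).
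\]
The boundary of $X_F$ consists of two homologous copies $S_\pm$ of the
closed surface $S=R\cup F$. We regard $X_F$ as a sutured manifold with
positive boundary $S_+$ and negative boundary $S_-$.

\begin{lem}\label{l:taut}
$X_F$ is taut. In particular, $S_\pm$ minimize the Thurston norm in
$X_F$.
\end{lem}

\begin{proof}
The irreducible sutured manifold $(H,\gamma)$ carries a tight contact
structure, so it is taut by~\cite[Theorem~1.1]{HKM}. Decomposing $X_F$
along the product annuli $\gamma\times I$ gives $H\sqcup(F\times I)$.
Therefore $X_F$ is taut by~\cite[Lemma~3.5]{Ga}.
\end{proof}

\subsection*{The finite cover}
We need two results on hyperbolic manifolds. The first is the geometric
step in the proof of the virtual domination theorems. It is due to Liu
and Sun~\cite[Section~3, Lemma~3.5]{LiuSun} for closed $J$, and to
Sun~\cite[Section~4]{Sun} for cusped $J$.

\begin{thm}[\cite{LiuSun,Sun}]\label{t:liusun}
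Let $N$ be a closed, oriented hyperbolic $3$--manifold with a
triangulation by totally geodesic simplices. In the associated handle
decomposition, let $U$ be the union of the $0$-- and $1$--handles, and
write the $2$--handles as $\Delta\times I$. Let $J$ be an oriented
hyperbolic $3$--manifold of finite volume. Then one can replace each disk
$\Delta$ with a compact, connected, orientable surface $F_\Delta$ of
positive genus, $\del F_\Delta=\del\Delta$, so that
\[
\cZ=U\cup\bigcup_\Delta(F_\Delta\times I)
\]
embeds in a finite cover of $J$, and $\pi_1(\cZ)$ injects as a
geometrically finite subgroup.\qed
\end{thm}

The second is a consequence of the work of Agol and Wise; see~\cite{AFW}.

\begin{thm}[\cite{Ag,Wi}]\label{t:retract}
If $J$ is a hyperbolic $3$--manifold of finite volume, every
geometrically finite subgroup of $\pi_1(J)$ is a retract of a subgroup of
finite index.\qed
\end{thm}

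\begin{prop}\label{p:cover}
There are a surface $F$ of positive genus, a finite cover $\wM$ of $M$
and connected, codimension zero submanifolds $X_F\subset Z\subset\wM$,
with $X_F$ oriented as $\wM$, such that:
\begin{enumerate}
\item $S_\pm$ minimize the Thurston norm in $\wM$;
\item $Z$ contains a $2$--cycle $\Sigma$ with $\Sigma\cdot\mu\neq0$;
\item if $M$ is hyperbolic, some nonzero class in $H^1(\wM;\Z)$ vanishes
on $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a closed, oriented hyperbolic manifold $N$ with $b_1(N)>0$, and
embed $H$ in $N$ so that $[\mu]\neq0$ in $H_1(N;\Q)$. Pushing the
interior of $R_+$ out of $H$ gives a surface $F_0$ with boundary
$\gamma$. Write $H$ as a union of balls and $1$--handles, with $\gamma$
parallel to the core along each $1$--handle. Cone $\gamma$ off to the
centers of the balls and the cores of the $1$--handles. Together with
$F_0$ and the spine $\Gamma$ of $H$ this gives a $2$--complex $K$, and
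$H$ is a regular neighborhood of $\Gamma$ in the pair $(N,K)$.

A linear subdivision of a geodesic triangulation is again geodesic, as
one sees in the projective model. So, after an isotopy, $\Gamma$ and $K$
are subcomplexes of a geodesic triangulation of $N$. The handles
corresponding to the simplices of $\Gamma$ form $H$, and those
corresponding to the other simplices of $K$ form $F_0\times I$. Apply
Theorem~\ref{t:liusun} to a hyperbolic piece $J$ of $M$. We get an
embedding of $\cZ$ in a finite cover $J_1$. The part of $\cZ$
corresponding to $K$ is $X=X_F$, where $F$ is obtained from $F_0$ by
replacing its disks $\Delta$ with the $F_\Delta$. We may assume that $X$
has the orientation of $J_1$, because the triangulation can be adapted at
once to two embeddings of $H$ with opposite orientations.

The inclusion $X\subset\cZ$ is $\pi_1$--injective. Indeed, each annulus
$\del F_\Delta\times I$ is $\pi_1$--injective both in $F_\Delta\times I$
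and in $U$. So $\cZ$ is aspherical, $\pi_1(\cZ)$ is an iterated
amalgamated product, and $\pi_1(U\cup X)$ injects into it. Up to
homotopy, $U\cup X$ is $X$ with $1$--cells attached, so $\pi_1(X)$ is a
free factor of $\pi_1(U\cup X)$. Also, a simplicial $2$--cycle of $N$
having nonzero intersection number with $\mu$ becomes a $2$--cycle of
$\cZ$ with the same property when each $\Delta$ is replaced with
$F_\Delta$.

By Theorem~\ref{t:retract} we may assume that $\pi_1(J_1)$ retracts onto
$\pi_1(\cZ)$, so that $H_2(\cZ)$ injects into $H_2(J_1)$. The boundary of
$\cZ$ has one component for each tetrahedron of $N$. As there are several
of them, each is nonzero in $H_2(\cZ)$. If $J=M$, the Poincar\'e dual of
a boundary component is therefore a nonzero class in $H^1(J_1;\Z)$, and
it vanishes on $\cZ$.

The group $\pi_1(\cZ)$ is geometrically finite of infinite covolume, so
by a theorem of Thurston its finitely generated subgroup $\pi_1(X)$ is
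geometrically finite. By Theorem~\ref{t:retract} again, $X$ lifts to a
finite cover $J_2$ of $J_1$ whose group retracts onto $\pi_1(X)$. Choose
a finite cover $\wM$ of $M$ containing $J_2$ as a piece~\cite{WZ}. Let
$Z$ be the component of the preimage of $\cZ$ in $J_2$ which contains
$X$. Pulling back the cycle and the cohomology class found above gives
(2) and (3).

It remains to prove (1). Since $X$ is aspherical, there is a map
$J_2\to X$ whose restriction to $X$ is homotopic to the identity. It
takes a closed surface homologous to $S_+$ in $J_2$ to a singular surface
homologous to $S_+$ in $X$. The singular and the embedded Thurston norms
agree~\cite[Corollary~6.18]{Ga}, so Lemma~\ref{l:taut} shows that $S_+$
is norm minimizing in $H_2(J_2)$. Now let $S'\subset\wM$ be homologous to
$S_+$. It meets each torus of $\del J_2$ in a null--homologous system of
curves. So it can be surgered off $\del J_2$ along disks and annuli
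without increasing its complexity. The part of the result lying in $J_2$
is homologous to $S_+$ modulo boundary tori, which have norm zero. Thus
$S'$ has complexity at least $|\chi(S_+)|$. The same holds for $S_-$.
\end{proof}

\subsection*{The other summand}
Let $M'$ be obtained from $\wM$ by replacing $H$ with $R\times I$, in
such a way that $R\times\{\pm1\}$ takes the place of $R_\pm$. If $X'$ is
the closure of $\wM\setminus X_F$, then
\[
M'=X'\cup(S\times I).
\]

\begin{prop}\label{p:fol}
$M'$ carries a contact structure $\xi'$ which is tight in every finite
cover and for which a surface isotopic to $R\times\{0\}$ is Liouville.
\end{prop}

\begin{proof}
The surface $S$ has genus at least two, because the double of $R$ has
positive genus and $S$ is obtained from it by adding handles. By
Proposition~\ref{p:cover}(1) the surfaces $S_\pm$ are incompressible and
homologically nontrivial in $\wM$, and $X'$ is a connected, taut sutured
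manifold. By~\cite[Theorems~4.2 and~5.1]{Ga} it has a smooth taut
foliation with $S_\pm$ as leaves.

Near a boundary leaf the foliation is $\ker(du+u\,b_u)$, where $u\geq0$
is a collar coordinate and the $b_u$ are $1$--forms on $S$. We apply the
flattening trick of Muller and Tsuboi: the substitution
$u=\exp(-e^{1/s})$ turns the foliation into $\ker(ds+s^2e^{-1/s}b_u)$,
which agrees with $\ker ds$ to infinite order at $s=0$. So it extends by
the leaves $S\times\{t\}$ to a smooth taut foliation $\mathcal F$ of
$M'$. Let $\omega$ be a closed $2$--form which is positive on
$\mathcal F$. We choose the product coordinates on $S\times I$ so that
$\del_t$ spans $\ker\omega$.

Next we modify $\mathcal F$ inside $S\times I$. Let $\beta$ be a
Liouville form on $R$ whose Liouville field $v$ is gradient--like for a
Morse function. Choose a nonseparating annulus $A=S^1\times[-2,2]$ in the
interior of $F$, with coordinates $(x,y)$ such that $dy\wedge dx>0$. As
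$F$ is connected, $\beta$ extends to $S$ with $d\beta>0$ outside
$\{|y|\leq1\}$. There is a closed $1$--form supported in the interior of
$F$ and equal to $dx$ on $A$. After adding a large multiple of it we have
$\beta(\del_x)>0$ on $A$. Let $\kappa=h(y)\,dy$, where $h\geq0$ is
supported in $(-2,2)$ and positive on $[-1,1]$. Then $d\kappa=0$,
$\kappa\wedge\beta\geq0$, and $d\beta+C\kappa\wedge\beta>0$ for a large
constant $C$.

Choose functions $\rho\geq0$ and $\sigma$ with compact support in
$(-1,1)$, such that $\rho(0)=1$, $t\rho'(t)\leq0$, and $\sigma(t)=Ct$ on
the support of $\rho$. The form
$\lambda=dt+\rho(t)\beta+\sigma(t)\kappa$ satisfies
\[
\lambda\wedge d\lambda
=dt\wedge\bigl(\rho\,d\beta+(\rho\sigma'-\rho'\sigma)\,
\kappa\wedge\beta\bigr)
\geq\rho\,dt\wedge(d\beta+C\kappa\wedge\beta)\geq0 .
\]
So $\ker\lambda$, extended by $\mathcal F$, is a smooth positive
confoliation. The form $\omega$ is positive on it, since
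$\lambda(\del_t)=1$. By~\cite[Theorem~2.4.1]{ET} we can
$C^0$--approximate the confoliation by a positive contact structure
$\xi'$, and $\mathcal F$ by a negative one $\xi''$. As $\omega$ is
positive on both, $M'\times I$ has a symplectic form which fills
$(M',\xi')\sqcup(-M',\xi'')$, see~\cite[Section~3.2]{ET}. The same holds
in finite covers, so $\xi'$ is tight in all of them.

The characteristic foliation of $\xi'$ on $R\times\{0\}$ is directed by a
vector field $v'$ which is $C^0$--close to $v$. It points outward along
$\del R$, and all its singularities are positive. After a small
perturbation of the surface we may assume that $v'$ is Morse--Smale. If
vector fields converge uniformly to $v$, a Hausdorff limit of their
closed orbits is a connected set of chain recurrent points of $v$, hence
a single zero. So, if the approximation is close enough, every closed
orbit of $v'$ lies in a disk. Tightness excludes such orbits. Thus $v'$
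has only positive singularities and no closed orbits. By Giroux's
construction~\cite{Gi} it expands an area form, which means that the
surface is Liouville.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
Take $m=2n$. Form the Liouville sum of $(Y,\eta)$ along $R_j$ and
$(M',\xi')$ along $R\times\{0\}$. This replaces the neighborhood of
$R\times\{0\}$ with $(H,\zeta_j)$, so it gives a contact structure
$\xi_j$ on $\wM$. This structure contains $(Q,\eta|_Q)$, and it is tight
by Lemma~\ref{l:sum}. By~\eqref{e:euler} and
Proposition~\ref{p:cover}(2), the classes
\[
\PD e(\xi_j)=\PD e(\xi_0)+2j[\mu],\qquad 0\leq j\leq 2n,
\]
are distinct points of a line in $H_1(\wM;\R)$.

By Eliashberg's inequality~\cite{El2} these classes lie in the subspace
$\Theta$ of classes having zero intersection with every embedded torus.
Dehn twists along tori act trivially on $\Theta$. Since $\wM$ is Haken,
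they generate a subgroup of finite index in its mapping class
group~\cite[Corollary~27.6]{Jo}. Therefore the diffeomorphisms of $\wM$
act on $\Theta$ through a finite group, and preserve a Euclidean norm.
Isomorphic structures give classes of equal norm, and a line meets a
sphere in at most two points. So there are at least $n$ isomorphism
classes among the $\xi_j$.

Now let $M$ be hyperbolic. Take a primitive class as in
Proposition~\ref{p:cover}(3), and let $\wM_p$ be the associated $p$--fold
cyclic cover of $\wM$. It contains $p$ disjoint copies of $Z$. The copies
$\mu_1,\dots,\mu_p$ of $\mu$ are linearly independent in homology, as one
sees by intersecting with the copies of $\Sigma$. Replacing each copy of
$H$ with $R\times I$ gives a $p$--fold cover of $M'$, on which the lift
of $\xi'$ is tight. Sum this cover with $p$ copies of $Y$, each time
along either $R_0$ or $R_1$. By Lemma~\ref{l:sum} and~\eqref{e:euler} we
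obtain $2^p$ tight structures on $\wM_p$ which contain $(Q,\eta|_Q)$ and
have distinct Euler classes.

By Mostow rigidity, diffeomorphisms act on $H^2(\wM_p)$ through the
isometry group. The volumes of hyperbolic $3$--orbifolds have a positive
lower bound, so this group has order at most $Bp$ for a constant $B$. We
get at least $2^p/(2Bp)$ isomorphism classes. The degree of $\wM_p\to M$
is a constant multiple of $p$, and the statement follows.
\end{proof}

\section{The proof of non--fillability}\label{s:nonfill}

We obstruct fillings by cutting, following an idea of Baldwin and
Etnyre~\cite{BE}, who first found tight manifolds with overtwisted cuts.
For integral surgeries the next lemma goes back to Gay~\cite{Gay}; see
also~\cite{We}. We give a toric proof which works for every slope.

\begin{lem}\label{l:cut}
If $(Y,\xi)$ is fillable, then every cut $(Y^*,\xi^*)$ of it has a
filling in which the core bounds a disk.
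\end{lem}

\begin{proof}
Let $(W,\omega)$ be a filling. Let $\lambda$ be a contact form equal to
$\cos\vp\,dz+\sin\vp\,d\theta$ on the round solid torus $V$. Write
$\omega|_{TY}=\Omega+d\tau$ with $\Omega=0$ near $V$. We attach
$[0,\infty)\times Y$ to $W$, with the form
$\Omega+d(\rho(t)\tau)+d(t\lambda)$. This form is symplectic if $\rho$
equals $1$ up to a large value of $t$ and then decreases slowly to $0$.
Say that $\rho=0$ for $t\geq T$. On $[T,\infty)\times V$ the rotations in
$z$ and $\theta$ form a Hamiltonian torus action, with moment map
\[
(u_1,u_2)=t(\cos\vp,\sin\vp).
\]

The vector $w=(\cos\vp_0,\sin\vp_0)$ has rational direction. Put
$P=(c,0)$, with $c$ so large that the wedge with vertex $P$ spanned by
$(1,0)$ and $w$ lies in $\{t>T,\ \vp<\vp_0\}$. Remove the preimage of
this wedge by a symplectic cut along the ray $L=P+\R_{\geq0}w$. The
circles collapsed over $L$ are those annihilated by $w$, as in the
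contact cut. We get a symplectic orbifold whose only possible singular
point lies over the convex corner $P$. We resolve it by finitely many
further cuts near $P$.

Truncate the result at $t=\Lambda$, where $\Lambda\gg c$. The boundary is
diffeomorphic to $Y^*$. It consists of $Y\setminus V$ and the preimage of
the arc $a(\vp)=\Lambda(\cos\vp,\sin\vp)$ running from $L$ to the angle
$\vp_1$. Choose a function $h(\vp)$, independent of $\Lambda$, equal to
$1$ for $\vp\leq\vp_0$ and to $0$ near $\vp_1$. Put
\[
b(\vp)=a(\vp)-h(\vp)P,\qquad \lambda^*=b_1\,dz+b_2\,d\theta ,
\]
and extend $\lambda^*$ by $\Lambda\lambda$. With respect to
$dz\wedge d\vp\wedge d\theta$, the forms $\lambda^*\wedge d\lambda^*$ and
$\lambda^*\wedge\omega$ have coefficients $\det(b,b')$ and $\det(b,a')$.
Both are $\Lambda^2+O(\Lambda)$, hence positive. Near the core,
$\lambda^*$ is the restriction of $(u_1-c)\,dz+u_2\,d\theta$. This
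primitive of $\omega$ is smooth over $L$, and its Liouville field is
transverse to the boundary. So $\lambda^*$ is a contact form and $\omega$
is positive on its kernel. The argument of $b$ increases from $\vp_0$ to
$\vp_1$, so $\ker\lambda^*$ is isomorphic to $\xi^*$. Finally, the
preimage of the edge contained in $L$ is a disk bounded by the core.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonfill}]
On $T^3=\R^3/\Z^3$, with coordinates $(x,y,s)$, consider the tight
contact form
\[
\cos(4\pi s)\,dx-\sin(4\pi s)\,dy .
\]
It is invariant under the free involution
$\iota(x,y,s)=(x+\frac12,-y,-s)$, so it defines a tight structure $\eta$
on $Y=T^3/\iota$. The $x$--circles give a Seifert fibration of $Y$. For
$0<s_0<\frac12$, the subset $Y(s_0)=\{|s|\leq s_0\}/\iota$ fibers over a
disk with two singular fibers of order two, at $(y,s)=(0,0)$ and
$(\frac12,0)$.

Where $|s|<\frac18$ we use the coordinate $w=\tan(4\pi s)\in\R$, so that
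the contact structure is $\ker(dx-w\,dy)$. On the solid torus
$\{16y^2+w^2/16\leq1\}$ set
\[
x'=x-\tfrac12yw,\qquad
4y+\tfrac i4w=\sqrt{A/\pi}\;e^{2\pi i\vartheta},\qquad 0\leq A\leq\pi .
\]
Then $dx-w\,dy=dx'+A\,d\vartheta$, and $\iota$ adds $\frac12$ to both
$x'$ and $\vartheta$. The quotient solid torus $V\subset Y$ has angular
coordinates $z=2x'$ and $\theta=\vartheta-x'$, in which the form reads
\[
\tfrac12(1+A)\,dz+A\,d\theta .
\]
So $V$ is round. On the torus $\{A=1\}$ the characteristic circles have
class $(1,-1)$ and the Seifert fibers have class $(2,-1)$. These classes
intersect once. Therefore the fibration extends over the cut $Y^*$ along
this torus, and the core $C$ is a regular fiber.

For $\frac18\leq s_0<\frac12$, the cut turns $Y(s_0)$ into a fibration
over a disk with one singular fiber, that is, into a solid torus. The
characteristic foliation of its boundary is linear, and it turns through
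the angle $3\pi/2$ as $s_0$ varies. So for some $s_0$ its leaves are
meridians. Such a leaf is a Legendrian knot whose contact framing is
given by a meridian disk $D$. Hence every neighborhood of $D$ is
overtwisted. Since $C$ is a regular fiber and the singular fiber has
order two, we can choose $D$ to meet $C$ transversely in two points.

Let $V_1=\{A\leq1+\ep\}\subset Y$. For small $\ep$, the part of $D$
outside the interior of $V_1$ is a pair of pants $D_0\subset Y$ with two
boundary components on $\del V_1$. Starting from the free boundary
$\del D$, the union $V_1\cup D_0$ collapses onto the union of $V_1$ and
an arc. So its regular neighborhood $Q$ is a handlebody of genus two. If
a closed contact manifold contains $(Q,\eta|_Q)$, then its cut along
$\{A=1\}$ contains a neighborhood of $D$ and is overtwisted. By
Lemma~\ref{l:cut} the manifold is not fillable.
\end{proof}

We record another consequence of Lemma~\ref{l:cut}. For integral
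coefficients it is due to Conway, Etnyre and Tosun~\cite{CET} and to Mark
and Tosun~\cite[Theorem~1.1]{MT}. We need it for all rational
coefficients and all choices of stabilizations.

\begin{prop}\label{p:positive}
Let $K$ be a Legendrian knot in a closed contact $3$--manifold $(Y,\xi)$.
If some contact $r$--surgery along $K$ with $r>0$ is fillable, then
$(Y,\xi)$ has a filling in which $K$ is null--homotopic.
\end{prop}

\begin{proof}
We label slopes by contact surgery coefficients, so that the new solid
torus has meridian $r$ and dividing slope $0$. Let
$r=s_0,s_1,\dots,s_l=0$ be the shortest path in the Farey graph which
runs from $r$ to $0$ in the increasing direction around
$\Q\cup\{\infty\}$. Then $s_{l-1}=1/q$ for an integer $q\geq0$.
By~\cite{Ho1}, the new solid torus is the union of a tight solid torus
with dividing slope $s_1$ and of basic slices between $s_i$ and
$s_{i+1}$, for $1\leq i<l$.

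Suppose that $l\geq2$. The solid torus inside the torus of slope $s_2$
has only two tight structures. Both are universally tight, and arise from
a round solid torus by making its boundary convex. In this model, cut
along the torus of slope $s_1$. We get a tight solid torus with meridian
$s_1$ and dividing slope $s_2$, so the cut removes $s_0$ from the path.
After $l-1$ cuts we reach contact $(1/q)$--surgery along $K$, which is
therefore fillable by Lemma~\ref{l:cut}.

If $q=0$, this manifold is $(Y,\xi)$, and the core of the last cut is
isotopic to $K$ and bounds a disk. If $q>0$, then $q$ successive
Legendrian surgeries along the Legendrian core of the solid torus lead
back to $(Y,\xi)$~\cite{DG1}. The cocore of the last $2$--handle is a
disk bounded by a knot isotopic to $K$.
\end{proof}

\section{Proof of Theorems~\ref{t:conj} and~\ref{t:exact}}
\label{s:seifert}

\begin{proof}[Proof of Theorem~\ref{t:conj}]
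Let $(M,\xi)$ be one of the contact manifolds in the statement. Define
$(Y',\eta')$ by the same surgeries along $K_2,\dots,K_k$ and by contact
$(+1)$--surgery along $K_1$. The solid torus replacing $K_1$ is a
standard neighborhood of a Legendrian knot $K'\subset Y'$. We recover
$(M,\xi)$ by a contact surgery along $K'$ with coefficient
$r_1/(1-r_1)>0$. Suppose that $(M,\xi)$ is fillable. By
Proposition~\ref{p:positive}, $K'$ is null--homotopic in a filling $W$ of
$(Y',\eta')$.

Since $K_1$ has twisting number $-1$, the meridian of $K'$ is a fiber.
The exterior of $K'$ is Seifert fibered over a genus $g$ surface with one
boundary component. Choose $2g$ disjoint arcs which avoid the singular
points and cut this surface into a disk. The annuli over these arcs,
capped off with meridian disks of $K'$, are disjoint spheres in $Y'$. The
dual map
\[
\psi\colon Y'\longrightarrow\textstyle\bigvee_{2g}S^1
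\]
sends $K'$ to the boundary word of the surface, which is nontrivial
because $g\geq1$.

As $\eta'$ is tight, the spheres can be isotoped to belt spheres of
contact surgeries of index one. By Eliashberg's theorem (\cite{El1}; see
also the introduction of~\cite{GNW}), every filling of the result of such
a surgery is obtained by attaching a $1$--handle with that belt sphere to
another filling. By induction our spheres bound disjoint, properly
embedded $3$--balls in $W$. So $\psi$ extends over $W$, and $K'$ is not
null--homotopic in $W$. This contradiction proves the first statement.

For the second, write $r_1=p_1/q_1$ and $r_i=-p_i/q_i$ for $i\geq2$,
where $p_i,q_i$ are positive and coprime. Put $a_1=q_1-p_1>0$ and
$a_i=q_i+p_i$ for $i\geq2$. Let $M_0$ be the exterior of the $K_i$, let
$f\in H_1(M_0)$ be the class of a fiber, and let $\mu_i$ be the meridian
of $K_i$. We have
\[
\mu_1+\dots+\mu_k+(2g-2)f=0,
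\]
and the $i$--th new solid torus has meridian $m_i=a_i\mu_i-q_if$. This
curve meets the dividing set in $2p_i$ points. By~\cite{Ho1}, a tight
structure on the solid torus is determined by the value of its relative
Euler class on a meridian disk, and this value has modulus at most
$p_i-1$.

Consider two of our contact structures. They agree on $M_0$, so they have
a difference class
\[
(d_1,\dots,d_k)\in H^2(M,M_0;\Z)\cong\Z^k,
\]
equal to half the difference of their relative Euler classes. In
particular $|d_i|<p_i$. If their ${\rm Spin}^c$ structures agree, this
class is the coboundary of some $\phi\in H^1(M_0;\Z)$, so that
$|d_i|=|\phi(m_i)|$. Put $t=\phi(f)$ and $y_i=\phi(\mu_i)$. Changing the
sign of $\phi$ if necessary, we have
\[
t\geq0,\qquad y_1+\dots+y_k=-(2g-2)t\leq0,\qquad |a_iy_i-q_it|<p_i .
\]
For $i\geq2$ we get $a_iy_i>-p_i>-a_i$, so $y_i\geq0$. If $t\geq1$, then
$a_1y_1>q_1-p_1>0$ and the sum of the $y_i$ is positive, which is
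impossible. So $t=0$. Then $|y_i|<p_i/a_i<1$ for $i\geq2$, and it follows
that all the $y_i$ vanish. Hence all the $d_i$ vanish, and the two
structures come from the same choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let $M=M(1,2;(\alpha,1))$. By Ghiggini's
classification~\cite[Sections~2 and~3]{Gh1}, all but $\alpha+1$ isotopy
classes of tight structures on $M$ are negative contact surgeries on
fillable structures on $Y_{1,2}$, and so are fillable. On the other hand,
the case $g=k=1$, $r_1=\frac{\alpha+1}{2\alpha+1}$ of the construction
gives tight structures
\[
\xi_r,\qquad r=-\alpha,-\alpha+2,\dots,\alpha,
\]
with $c_1(\xi_r)=ru$, where $u$ generates the torsion subgroup
$\Z/(2\alpha+1)$ of $H^2(M;\Z)$ \cite[Section~3]{LS}. These are distinct
and not fillable. So they are all the tight, not fillable structures on
$M$ up to isotopy.

The regular fiber generates both the center of $\pi_1(M)$ and the torsion
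subgroup of $H_1(M;\Z)$. Every diffeomorphism therefore sends $u$ to
$\pm u$. If $\xi_r$ and $\xi_{r'}$ are isomorphic, then
$r\equiv\pm r'\bmod(2\alpha+1)$, which forces $r=\pm r'$. Conversely, $M$
has an orientation preserving diffeomorphism which reverses the
orientations of the base and of the fibers. It takes $\xi_r$ to a tight,
not fillable structure with first Chern class $-ru$, and this must be
$\xi_{-r}$. So there are $\lfloor\alpha/2\rfloor+1$ isomorphism classes.

This gives every value $n\geq2$. By the classification recalled
in~\cite[Section~3]{Gh1} we have $\nu(T^3)=0$ and $\nu(Y_{1,2})\leq1$,
and the case $g=k=1$, $r_1=\frac12$ shows that $\nu(Y_{1,2})=1$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

The hypothesis of Theorem~\ref{t:main} passes to finite covers, and it is
the weakest such hypothesis under which the conclusion holds for
irreducible manifolds. Indeed, if $\pi_1(M)$ is virtually solvable, then
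$M$ is covered by $S^3$ or by a torus bundle whose monodromy has trace at
least $2$. This class of manifolds is closed under finite covers. On its
members $\nu\leq2$, by the classification of tight
structures~\cite{El2,Ho2} and the fillings constructed in~\cite{DG1,BO};
for circle bundles see also~\cite[Section~3]{Gh1}.

The cover cannot be dispensed with. For example, $5$--surgery on the
figure--eight knot is hyperbolic, and all its tight structures are
fillable~\cite{CMin}. Nor can a single cover of a hyperbolic manifold
serve for all $n$, because an atoroidal manifold has only finitely many
tight structures~\cite{CGH}.

Two questions remain open. Our proof of tightness goes through Legendrian
surgery, and we do not know whether the structures of
Theorem~\ref{t:main} can be chosen universally tight when $M$ is
hyperbolic. We also do not know whether they can be chosen with nonzero
Ozsv\'ath--Szab\'o invariants, as the examples of~\cite{LS} are.

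\end{document}
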